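\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Low regularity solutions of ideal MHD]{A short proof of low regularity well-posedness for the ideal incompressible MHD equations in Lagrangian coordinates}
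\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of H.~Zhang: the Lagrangian form of the ideal incompressible MHD system, with a nonzero constant initial magnetic field $\bb_0$, is locally well-posed for initial velocities $\bv_0\in H^s(\R^n)$, $s>\frac{n+1}{2}$. The proof uses d'Alembert's formula and the fact that $H^{s-1}$ obeys the algebra inequality on average over translations along $\bb_0$. This one inequality bounds the null form and also makes the coefficients of the pressure equation a small perturbation of constants. No wave-Sobolev spaces are needed. The argument works for every $n\ge2$, gives a lifespan of at least $c|\bb_0|\|\bv_0\|_{H^s}^{-2}$ and Lipschitz dependence on the data, and yields uniqueness in the whole solution class.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid without viscosity or resistivity obeys the ideal magnetohydrodynamic (MHD) system
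\begin{equation}\label{MHD}
\begin{cases}
\partial_t\bv+(\bv\cdot\nabla_x)\bv-(\bb\cdot\nabla_x)\bb+\nabla_x q=0,\\
\partial_t\bb+(\bv\cdot\nabla_x)\bb-(\bb\cdot\nabla_x)\bv=0,\\
\Div\bv=\Div\bb=0,\qquad (\bv,\bb)|_{t=0}=(\bv_0,\bb_0),
\end{cases}
\end{equation}
for the velocity $\bv$, the magnetic field $\bb$ and the total pressure $q$ on $\R^+\times\R^n$. We take $\bb_0$ constant and nonzero, and choose the axes so that $\bb_0=|\bb_0|e_1$.

Let $x(t,y)$ be the flow of $\bv$. We write $\partial_a$ and $\nabla$ for derivatives in $y$, and set
\[
\bH=\nabla x=(\partial_ax^i)_{i,a},\qquad
\partial_\pm=\partial_t\pm|\bb_0|\partial_1,\qquad \Box=\partial_+\partial_-.
\]
For smooth solutions the induction equation gives $\bb(t,x(t,y))=|\bb_0|\partial_1x$, and the momentum equation becomes $\Box x=-\nabla_xq$. Differentiating this in $y$, and taking the divergence of the first equation in \eqref{MHD}, one arrives at the wave-elliptic system
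\begin{equation}\label{Lag}
\begin{cases}
\Box\bH+\nabla(\nabla_xq)=0,\\
\Delta_xq=-\tr\big(\bH^{-1}\partial_+\bH\,\bH^{-1}\partial_-\bH\big),\\
(\bH,\partial_t\bH)|_{t=0}=(\bE,\nabla\bv_0).
\end{cases}
\end{equation}
Here $\bE$ is the identity matrix, $\nabla_x=(\bH^{-1})^{\tp}\nabla$ and $\Delta_x=\nabla_x\cdot\nabla_x$. Incompressibility takes the form
\begin{equation}\label{det}
\det\bH=1,\qquad\text{or equivalently}\qquad \bH^{-1}=\adj\bH .
\end{equation}
Our aim is a short proof that \eqref{Lag}--\eqref{det} is well-posed for velocities that need not be Lipschitz.

\subsection{Previous results}
The classical local theory of \eqref{MHD}, for which see Schmidt \cite{Sch} and Secchi \cite{Sec}, requires data in $H^s$ with $s>\frac n2+1$. Without a magnetic field this condition is sharp: Bourgain and Li \cite{BL} proved that the Euler equations are ill-posed at $s=\frac n2+1$ for $n=2,3$. A background field helps, because only Alfv\'en waves travelling in opposite directions interact. Bardos, Sulem and Sulem \cite{BSS} used this to construct small global solutions.

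Zhang \cite{Z} recognized the right side of the pressure equation in \eqref{Lag} as a null form for $\Box$, and obtained local well-posedness of \eqref{Lag}--\eqref{det} for $2\le n\le4$ and $\frac{n+1}2<s\le\frac n2+1$. That proof develops a linear theory and a null form estimate in anisotropic wave-Sobolev ($X^{s,b}$) spaces. It bounds the pressure by moving fractional Sobolev norms between Lagrangian and Eulerian coordinates, which restricts the dimension.

Giardi \cite{G} recently treated all $n\ge2$, and also proved existence and uniqueness for the Eulerian problem \eqref{MHD}. His construction again takes place in wave-Sobolev spaces. He finds the pressure from a div-curl system by a Neumann series, for which he makes both $\bH-\bE$ and $\partial_1\bH$ small in $H^{s-1}$. As a result, his lifespan for general $H^s$ data depends on the profile of $\bv_0$ as well as on its norm.

\subsection{Motivation}
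Put $\sigma=s-1$, $\bG=\bH-\bE$ and $\tau_hf(y)=f(y+he_1)$. The space $H^\sigma$ is not an algebra when $\sigma\le\frac n2$. For $\sigma>\frac{n-1}2$, however,
\begin{equation}\label{key}
\int_\R\|(\tau_hf)\,g\|_{H^\sigma}^2\,dh\lesssim\|f\|_{H^\sigma}^2\|g\|_{H^\sigma}^2 .
\end{equation}
If $h$ is read as time, this is the null form estimate for free waves. In that form it appears as motivation in the introduction of \cite{G}.

Our main observation is that $h$ can also be read as the integration variable in d'Alembert's formula. Then \eqref{key} says that multiplication by $\bG(t)$ has norm $O(\sqrt t)$ on $H^\sigma$, whether or not $\partial_1\bG$ is small. So there is no need to invert $\Delta_x$ in order to construct the solution. We move its variable coefficients to the right side and obtain, schematically,
\[
\Box\bG=\cQ\big[\,\bG\,\Box\bG+\partial_+\bG\,\partial_-\bG\,\big],
\]
where $\cQ$ is a bounded Fourier multiplier. Both products are controlled by \eqref{key}, and one contraction for the unknown $\Box\bG\in L^1_tH^\sigma$ solves the problem. Modulation weights, time cutoffs and changes of coordinates do not occur.

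Several ingredients are known. Measuring a wave by its data and the $L^1_tH^\sigma$ norm of its source, and transferring free estimates by Duhamel's principle, is the method of Klainerman and Machedon \cite{KM}. The perturbative div-curl treatment of the pressure, and the recovery of \eqref{det} from $\Box\log\det\bH=0$ after the iteration, are both in \cite{G}. We write the curl equation in Cauchy's form, as Frisch and Zheligovsky \cite{FZ} do for the Euler equations. Smallness in a multiplier norm was used in a Lagrangian fixed point argument by Danchin and Mucha \cite{DM}. Our uniqueness proof is in the spirit of the $L^1$ theory of one-dimensional wave maps of Keel and Tao \cite{KT}.

\subsection{Statement of the result}
Let $H^{\sigma,1}=\{f\in H^\sigma:\partial_1f\in H^\sigma\}$ and
\[
\cC_T=C([0,T];H^{s-1,1}(\R^n))\cap C^1([0,T];H^{s-1}(\R^n)).
\]
A \emph{solution} of \eqref{Lag} on $[0,T]$ is a matrix field $\bH\in\bE+\cC_T$, with bounded inverse, that satisfies \eqref{Lag} in the sense of distributions for some pressure with
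\[
q(t),\ \nabla_xq(t)\in H^1_{\rm loc}\ \text{ for a.e. }t,\qquad \nabla(\nabla_xq)\in L^1(0,T;L^2).
\]
The last condition fixes the behaviour of the pressure at infinity. It holds when $\nabla_x^2q$ is defined by Riesz transforms, as in \cite{Z}, because $H^{s-1}\subset L^4$ makes $\Delta_xq$ bounded in $L^2$.

\begin{theorem}\label{thm}
Let $n\ge2$ and $s>\frac{n+1}2$. There is $c=c(n,s)>0$ with the following property. Let $\bb_0$ be a nonzero constant vector, let $R>0$, and put $T=c|\bb_0|R^{-2}$. For every $\bv_0$ with $\|\bv_0\|_{H^s}\le R$, the system \eqref{Lag} has exactly one solution $\bH\in\bE+\cC_T$. The map $\bv_0\mapsto\bH-\bE$ is Lipschitz from this ball of $H^s$ to $\cC_T$. If $\Div\bv_0=0$, as in \eqref{MHD}, then the solution satisfies \eqref{det}.
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{Z}, without the upper bounds on $n$ and $s$. Uniqueness holds in all of $\bE+\cC_T$, and not only in the set where we iterate. We do not treat the passage to Eulerian variables, for which see \cite{G}.
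\end{remark}

\begin{remark}
The pressure equation is displayed in \cite[(1.6)]{Z} with the opposite sign. Our sign is the one dictated by \eqref{MHD}. After replacing $q$ by $-q$, it agrees with the system \cite[(5.1)]{Z} that is solved there. The sign matters below only in the proof of \eqref{det}.
\end{remark}

\subsection{Notations}
Replacing $\bH(t)$, $q(t)$, $\bv_0$ by $\bH(t/|\bb_0|)$, $|\bb_0|^{-2}q(t/|\bb_0|)$, $\bv_0/|\bb_0|$ reduces Theorem \ref{thm} to the case $|\bb_0|=1$, which we assume from now on. We keep $\sigma=s-1>\frac{n-1}2$. Since $\sigma>\frac n4$, we have $H^\sigma\subset L^4$.

We write $y=(y_1,y')$, $\xi=(\xi_1,\xi')$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. Constants in $\lesssim$ depend only on $n$ and $s$. Repeated indices are summed. Any norm of a matrix is the sum of the norms of its entries.

A matrix field is \emph{curl-free} if its rows are. The projection onto curl-free fields in $L^2$ is denoted by $\cQ$, so that $\widehat{\cQ\bF}=\widehat\bF\,\xi\xi^{\tp}/|\xi|^2$.

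\subsection{Organization of the paper}
Section \ref{sec:der} eliminates the pressure. Section \ref{sec:pre} proves \eqref{key}, and Section \ref{sec:bil} deduces the nonlinear estimates from it. Theorem \ref{thm} is proved in Section \ref{sec:proof}. The appendix constructs an auxiliary space for the uniqueness argument.

\section{Derivation of an equation without the pressure}\label{sec:der}

With $\bH=\bE+\bG$ and $\bA=\bH^{-1}$, define
\begin{align*}
L_\bG\bF&=\cQ\big[\bF^{\tp}\bG-\bG^{\tp}\bF+\tr(\bF\bG\bA)\bE\big],\\
N(\bG)&=\tr(\bA\,\partial_+\bG\,\bA\,\partial_-\bG).
\end{align*}
The next lemma, applied at each time, shows that for curl-free $\bG$ the two equations in \eqref{Lag} are equivalent to
\begin{equation}\label{fix}
\Box\bG=\Phi(\bG),\qquad\text{where}\quad\Phi(\bG)=L_\bG\Box\bG+\cQ[N(\bG)\bE].
\end{equation}

\begin{lemma}\label{lem:alg}
Let $\bG\in L^2\cap L^\infty(\R^n)$ be curl-free with $\bA\in L^\infty$, and let $\bF,N\in L^2$. The following are equivalent.
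\begin{enumerate}
\item[(a)] $\bF=-\nabla(\nabla_xq)$ and $\Delta_xq=-N$ for some $q$ with $q,\nabla_xq\in H^1_{\rm loc}$.
\item[(b)] $\bF=L_\bG\bF+\cQ[N\bE]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\bF$ is curl-free, so $\bF=\nabla\bw$ with $\bw\in H^1_{\rm loc}$. Put
\[
\Omega=\bH^{\tp}\bF-\bF^{\tp}\bH,\qquad \varphi=\tr(\bF\bA)-N .
\]
Since $\bH$ is curl-free, we have
\begin{equation}\label{curl}
\Omega^{ab}=\partial_b(\bH^{\tp}\bw)^a-\partial_a(\bH^{\tp}\bw)^b,
\end{equation}
as one sees by mollifying $\bH$. Thus $\Omega=0$ if and only if $\bH^{\tp}\bw=-\nabla q$ for some $q\in H^1_{\rm loc}$, that is, $\bw=-\nabla_xq$. In that case $\Delta_xq=-\tr(\bF\bA)$. Hence (a) means that $\Omega=0$ and $\varphi=0$.

Every curl-free $\bF$ satisfies $\bF=\cQ[\bF-\bF^{\tp}+(\tr\bF)\bE]$, because $\widehat\bF{}^{\tp}\xi=(\tr\widehat\bF)\xi$. As $\bG\bA=\bE-\bA$, statement (b) therefore means that $\cQ[\Omega+\varphi\bE]=0$, or
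\[
\widehat\Omega\,\xi+\widehat\varphi\,\xi=0 .
\]
So (a) implies (b). Conversely, assume this identity. Its scalar product with $\xi$ gives $\varphi=0$, since $\Omega$ is antisymmetric. It follows that $\partial_b\Omega^{ab}=0$. By \eqref{curl}, $\partial_c\Omega^{ab}+\partial_a\Omega^{bc}+\partial_b\Omega^{ca}=0$. Applying $\partial_c$ gives $\Delta\Omega=0$, and $\Omega\in L^2$ must vanish.
\end{proof}

\section{Preliminaries}\label{sec:pre}

\begin{lemma}\label{lem:key}
Inequality \eqref{key} holds for all $f,g\in H^\sigma(\R^n)$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take Schwartz functions. The Fourier transform of $(\tau_hf)g$ is a constant times $\int e^{ih\eta_1}\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta$. By Plancherel's theorem in $h$, the left side of \eqref{key} is a constant times
\[
\int_{\R^n}\int_\R\Big|\int_{\R^{n-1}}\jp\xi^\sigma\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta'\Big|^2d\eta_1\,d\xi .
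\]
Now
\[
\jp\xi^\sigma\lesssim\jp\eta^\sigma\jp{\xi-\eta}^\sigma\big(\jp{\eta'}^{-\sigma}+\jp{\xi'-\eta'}^{-\sigma}\big).
\]
The last factor is bounded in $L^2(d\eta')$, uniformly in $\xi'$, because $2\sigma>n-1$. The Cauchy--Schwarz inequality in $\eta'$ finishes the proof.
\end{proof}

We list the properties of $H^\sigma$ that the nonlinear estimates require, so that we can use the same estimates in a larger space for uniqueness. Fix $T>0$. Call a separable Banach space $X$ with $C_c^\infty\subset X\hookrightarrow L^1_{\rm loc}(\R^n)$ \emph{admissible}, with constant $K\ge1$, if the $\tau_h$ form a strongly continuous group of isometries of $X$, the operator $\cQ$ has norm at most $K$ on $X$, and
\begin{equation}\label{adm}
\int_{-2T}^{2T}\|(\tau_hf)\,g\|_X\,dh\le K\sqrt T\,\|f\|_X\|g\|_X\qquad(f,g\in X).
\end{equation}
By Lemma \ref{lem:key} and the Cauchy--Schwarz inequality, $H^\sigma$ is admissible with $K=K(n,s)$.

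Let $\cM(X)$ be the space of functions $g$ for which
\[
\|g\|_{\cM(X)}=\sup\{\|gf\|_X:\|f\|_X\le1\}
\]
is finite. Applying $g^k$ to a cutoff function gives $\int_B|g|^k\le C_B\|g\|_{\cM(X)}^k$ for every ball $B$. Taking $k$th roots and letting $k\to\infty$, we get
\begin{equation}\label{Linf}
\|g\|_{L^\infty}\le\|g\|_{\cM(X)} .
\end{equation}
In particular $\cM(X)$ is complete, so it is a Banach algebra with unit.

The following proposition is proved in the appendix. We use it only for uniqueness.

\begin{proposition}\label{prop:Y}
For each $T>0$ there is an admissible space $Y$, with constant $K=K(n,s)$, such that
\begin{gather}
\|f\|_Y\le K\|f\|_{H^\sigma},\qquad \|f\|_{\cM(Y)}\lesssim\|f\|_{H^{\sigma,1}},\label{Y1}\\
\|fg\|_Y\lesssim T^{-1/2}\|f\|_{H^\sigma}\|g\|_{H^\sigma}.\label{Y2}
\end{gather}
\end{proposition}

\section{Bilinear estimates}\label{sec:bil}

Let $X$ be admissible, and let time range over an interval $I=[0,t_1]$ with $t_1\le T$. For $u_1\in X$ and $F\in L^1(I;X)$, the solution of $\Box u=F$ with $(u,\partial_tu)|_{t=0}=(0,u_1)$ is given by d'Alembert's formula:
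\begin{gather}
u(t)=\frac12\int_{-t}^t\tau_hu_1\,dh+\frac12\int_0^t\int_{-(t-r)}^{t-r}\tau_hF(r)\,dh\,dr,\label{dA}\\
\partial_\pm u(t)=\tau_{\pm t}\Big(u_1+\int_0^t\tau_{\mp r}F(r)\,dr\Big).\label{dA2}
\end{gather}
We call such a function an \emph{$X$-wave} and set
\[
|u|_X=\|u_1\|_X+\|F\|_{L^1X}.
\]
By \eqref{dA2}, $\partial_\pm u$ are continuous in $X$ with norm at most $|u|_X$. Thus an $H^\sigma$-wave on $[0,T]$ lies in $\cC_T$, and
\begin{equation}\label{energy}
\|u\|_{\cC_T}\lesssim(1+T)|u|_{H^\sigma}.
\end{equation}

\begin{lemma}\label{lem:bil}
Any two $X$-waves $u,w$ satisfy
\begin{align}
\sup_{t\in I}\|u(t)\|_{\cM(X)}&\le K\sqrt T\,|u|_X,\label{mult}\\
\|\partial_+u\,\partial_-w\|_{L^1X}&\le K\sqrt T\,|u|_X|w|_X.\label{null}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{mult}, multiply \eqref{dA} by $g\in X$, move the norm inside the integrals and apply \eqref{adm}. For \eqref{null}, note that \eqref{adm} gives
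\[
\int_0^T\|(\tau_tf)(\tau_{-t}g)\|_X\,dt=\int_0^T\|(\tau_{2t}f)\,g\|_X\,dt\le K\sqrt T\,\|f\|_X\|g\|_X .
\]
Insert \eqref{dA2} for both factors, move the norm inside the $r$-integrals, and extend these to all of $I$. Then apply the last inequality to each of the four terms.
\end{proof}

\begin{lemma}\label{lem:con}
There is $\delta=\delta(n,K)\in(0,\frac1{2K}]$ such that the following hold.
\begin{enumerate}
\item[(i)] If $\|\bG\|_{\cM(X)}\le K\delta$, then $\|\bA\|_{\cM(X)}\le n+1$, and $L_\bG$ has norm at most $\frac12$ both on $X$ and on $L^2$.
\item[(ii)] If $\bG,\bJ$ are $X$-waves with $|\bG|_X,|\bJ|_X\le\delta/\sqrt T$, then
\begin{equation}\label{con}
\|\Phi(\bG)-\Phi(\bJ)\|_{L^1X}\le\tfrac12|\bG-\bJ|_X .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Here $C$ depends only on $n$ and $K$.

(i) The series $\bA=\sum_{k\ge0}(-\bG)^k$ converges in $\cM(X)$ and gives the first bound. With \eqref{Linf}, it follows that $L_\bG$ has norm at most $C\delta$ on $X$ and on $L^2$.

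(ii) By \eqref{mult}, part (i) applies to $\bG(t)$ and $\bJ(t)$. The field $\Phi(\bG)$ is $\cQ$ applied to a matrix whose entries are finite sums of terms $\pm a_\bG B(\bG,\bG)$. Here $a_\bG$ is a product of at most two entries of $\bA_\bG=(\bE+\bG)^{-1}$, and $B(\bG,\bJ)$ is either $G^{ia}\,\Box J^{jb}$ or $\partial_+G^{ia}\,\partial_-J^{jb}$. Lemma \ref{lem:bil} and the identity $\bA_\bG-\bA_\bJ=\bA_\bG(\bJ-\bG)\bA_\bJ$ give
\[
\|B(\bG,\bJ)\|_{L^1X}\le K\sqrt T\,|\bG|_X|\bJ|_X,\qquad
\|a_\bG-a_\bJ\|_{\cM(X)}\le C\sqrt T\,|\bG-\bJ|_X .
\]
The difference $a_\bG B(\bG,\bG)-a_\bJ B(\bJ,\bJ)$ equals
\[
(a_\bG-a_\bJ)B(\bG,\bG)+a_\bJ B(\bG-\bJ,\bG)+a_\bJ B(\bJ,\bG-\bJ),
\]
so its norm in $L^1X$ is at most $C(\delta^2+\delta)|\bG-\bJ|_X$. Both claims follow for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Fix one constant $K=K(n,s)$ for $H^\sigma$ and $Y$, and take $\delta$ from Lemma \ref{lem:con}. Choose $c=c(n,s)$ so that $T=cR^{-2}$ satisfies
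\begin{equation}\label{T}
4K\sqrt T\,\|\nabla\bv_0\|_{H^\sigma}\le\delta\qquad\text{whenever }\|\bv_0\|_{H^s}\le R .
\end{equation}

\smallskip\noindent\textbf{Step 1: existence.}
Consider the closed ball of radius $\|\nabla\bv_0\|_{H^\sigma}$ in $L^1(0,T;H^\sigma)$. For $\bF$ in this ball, let $\bG$ be the wave \eqref{dA} with datum $\nabla\bv_0$ and source $\bF$. By \eqref{T},
\begin{equation}\label{size}
|\bG|_{H^\sigma}\le2\|\nabla\bv_0\|_{H^\sigma}\le\frac{\delta}{2K\sqrt T}.
\end{equation}
By \eqref{con} and $\Phi(0)=0$, the map $\bF\mapsto\Phi(\bG)$ sends the ball to itself and is a contraction. Its fixed point gives a solution $\bG\in\cC_T$ of \eqref{fix}.

The fixed point $\bF$ is in the range of $\cQ$, so $\bG$ is curl-free by \eqref{dA}. Moreover $\|\bG\|_{L^\infty}\le\frac12$ by \eqref{Linf} and \eqref{mult}. Lemma \ref{lem:alg} now provides a pressure, and $\bH=\bE+\bG$ solves \eqref{Lag}.

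\smallskip\noindent\textbf{Step 2: dependence on the data.}
Let $\bG_1,\bG_2$ be obtained in this way from $\bv_{01},\bv_{02}$. By \eqref{fix} and \eqref{con},
\[
|\bG_1-\bG_2|_{H^\sigma}\le\|\nabla(\bv_{01}-\bv_{02})\|_{H^\sigma}+\tfrac12|\bG_1-\bG_2|_{H^\sigma}.
\]
With \eqref{energy}, this gives $\|\bG_1-\bG_2\|_{\cC_T}\lesssim(1+T)\|\bv_{01}-\bv_{02}\|_{H^s}$.

\smallskip\noindent\textbf{Step 3: incompressibility.}
Put $m_\pm=\tr(\bA\,\partial_\pm\bG)\in C([0,T];L^2)$. The chain rule gives $m_\pm=\partial_\pm\log\det\bH$ and
\[
\partial_\mp m_\pm=\tr(\bA\,\Box\bG)-N(\bG)=-\Delta_xq-N(\bG)=0 .
\]
To justify the differentiations, mollify $\bG$ in $y$. This preserves the bound $\|\bG\|_{L^\infty}\le\frac12$, while $\bG$ and $\partial_\pm\bG$ converge in $L^2_{t,y}$ and $\Box\bG$ converges in $L^1L^2$.

It follows that $m_\pm(t)=\tau_{\pm t}\Div\bv_0$. If $\Div\bv_0=0$, then $\partial_t\log\det\bH=\frac12(m_++m_-)=0$, which proves \eqref{det}.

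\smallskip\noindent\textbf{Step 4: uniqueness.}
Let $\bE+\bJ$ be any solution of \eqref{Lag} on $[0,T]$ with the same data. Its source $\Box\bJ\in L^1L^2$ is curl-free, and so is $\bJ$, by d'Alembert's formula. Also $\bJ$ is bounded, by \eqref{Y1} and \eqref{Linf}. Hence $\bJ$ satisfies \eqref{fix} by Lemma \ref{lem:alg}. Let $[0,t_0]$ be the largest interval on which $\bJ=\bG$, and suppose that $t_0<T$.

By \eqref{size} and \eqref{Y1}, we have $|\bG|_Y\le\delta/(2\sqrt T)$. So $\|\bJ(t)\|_{\cM(Y)}\le K\delta/2$ on $[0,t_0]$, by \eqref{mult}. Since $\bJ$ is continuous in $\cM(Y)$ by \eqref{Y1}, Lemma \ref{lem:con}(i) applies to $\bJ(t)$, with $X=Y$, on some interval $[0,t_1]$ with $t_1>t_0$. On this interval $N(\bJ)$ is bounded in $L^2\cap Y$, by $H^\sigma\subset L^4$ and \eqref{Y2}. Solving \eqref{fix} in $L^2$ gives
\[
\Box\bJ=\sum_{k\ge0}L_\bJ^k\,\cQ[N(\bJ)\bE]\qquad\text{for a.e. }t\in[0,t_1].
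\]
The series also converges in $Y$, so $\Box\bJ\in L^\infty(0,t_1;Y)$.

Thus $\bJ$ is a $Y$-wave on $I=[0,t_1]$ whose source agrees with that of $\bG$ up to time $t_0$. Moving $t_1$ closer to $t_0$, we obtain $|\bJ|_Y\le\delta/\sqrt T$ on $I$. Now \eqref{con} gives
\[
|\bG-\bJ|_Y=\|\Phi(\bG)-\Phi(\bJ)\|_{L^1(I;Y)}\le\tfrac12|\bG-\bJ|_Y .
\]
Hence $\bJ=\bG$ on $[0,t_1]$, which contradicts the choice of $t_0$. \qed

\section{Appendix: The proof of Proposition \ref{prop:Y}}

Let $\chi=(4T)^{-1}\mathbf 1_{[-2T,2T]}$, and for functions on $\R$ put $[\phi]=\|\chi*|\phi|\|_{L^2}$. This norm is translation invariant. It is equivalent to the $\ell^2$ sum of the $L^1$ norms on the intervals $[kT,(k+1)T]$, $k\in\mathbb Z$. It therefore defines a separable Banach space $W\subset L^1_{\rm loc}(\R)$ on which translations are strongly continuous. For any finite measure $\nu$, Young's inequality gives
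\begin{equation}\label{W1}
[\phi]\le\|\phi\|_{L^2},\qquad[\phi]\le(4T)^{-1/2}\|\phi\|_{L^1},\qquad[\nu*\phi]\le\|\nu\|\,[\phi].
\end{equation}
Since $\chi*\chi\ge(8T)^{-1}$ on $[-2T,2T]$, we also have
\[
\int_{-2T}^{2T}\|(\tau_h\phi)\psi\|_{L^1}\,dh\le8T\int_\R(\chi*|\phi|)(\chi*|\psi|)\,dy_1\le8T[\phi][\psi],
\]
and therefore
\begin{equation}\label{W2}
\int_{-2T}^{2T}[(\tau_h\phi)\psi]\,dh\le4\sqrt T\,[\phi][\psi].
\end{equation}

Let $Y$ consist of the functions
\[
f(y)=\int_{\R^{n-1}}e^{iy'\cdot\zeta}f_\zeta(y_1)\,d\zeta\qquad\text{with}\qquad
\|f\|_Y=\int_{\R^{n-1}}[f_\zeta]\,d\zeta<\infty .
\]
This is a copy of $L^1(\R^{n-1};W)$ inside $L^1_{\rm loc}(\R^n)$, and the $\tau_h$ act on it as a strongly continuous group of isometries. Products correspond to convolutions in $\zeta$, so
\begin{equation}\label{conv}
\|fg\|_Y\le\iint[f_\zeta\,g_\omega]\,d\zeta\,d\omega .
\end{equation}
Together with \eqref{W2}, this proves \eqref{adm} for $Y$.

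Next fix $\zeta\ne0$ and write $\xi=(\xi_1,\zeta)$. Each symbol $\xi_a\xi_b/|\xi|^2$ is a linear combination of
\[
1,\qquad\frac{|\zeta|^2}{\xi_1^2+|\zeta|^2},\qquad\frac{\xi_1|\zeta|}{\xi_1^2+|\zeta|^2},
\]
with coefficients that depend only on $\zeta$ and have modulus at most $1$. These three functions of $\xi_1$ are the Fourier transforms of the Dirac mass at $0$, of $\frac12|\zeta|e^{-|\zeta||y_1|}$, and of $\frac i2\operatorname{sgn}(y_1)|\zeta|e^{-|\zeta||y_1|}$. Each of these measures has total variation $1$. By \eqref{W1}, $\cQ$ is bounded on $Y$ by a constant depending only on $n$.

Finally, since $2\sigma>n-1$, the Cauchy--Schwarz inequality in $\zeta$ and the embedding $H^1(\R)\subset L^\infty(\R)$ give
\[
\int\|f_\zeta\|_{L^2}\,d\zeta\lesssim\|f\|_{H^\sigma},\qquad
\int\|f_\zeta\|_{L^\infty}\,d\zeta\lesssim\|f\|_{H^{\sigma,1}} .
\]
The first of these and \eqref{W1} prove the first bound in \eqref{Y1}. In particular $C_c^\infty\subset Y$, so $Y$ is admissible. The second bound in \eqref{Y1} follows from \eqref{conv} and $[\phi\psi]\le\|\phi\|_{L^\infty}[\psi]$. The bound \eqref{Y2} follows from \eqref{conv} and $[\phi\psi]\le(4T)^{-1/2}\|\phi\|_{L^2}\|\psi\|_{L^2}$. \qed

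\end{document}
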